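# The transversal Hajnal–Szemerédi theorem for large $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $r\mid n$, and $G_1,\dots,G_m$ are $m=\frac nr\binom r2$ graphs on the same $n$ vertices, each of minimum degree at least $(1-1/r)n$, then there is a $K_r$-factor using exactly one edge from each graph. The degree bound is best possible. This proves a conjecture of Cheng, Han, Wang and Wang for all but finitely many pairs $(n,r)$.

## 1. Introduction

The Hajnal–Szemerédi theorem [3] states that if $r\mid n$, then every $n$-vertex graph of minimum degree at least $(1-1/r)n$ has a $K_r$-factor.

Given graphs $G_1,\dots,G_m$ on a common vertex set, a graph $F$ is *transversal* if there is a bijection $\phi:E(F)\to[m]$ with $e\in E(G_{\phi(e)})$ for all $e\in E(F)$. Joos and Kim [4] proved exact transversal versions of Dirac's theorem and of its analogue for perfect matchings. Cheng, Han, Wang and Wang then proposed the following; see also the survey [8, §3.2].

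**Conjecture** ([1]). Let $r\ge2$, $r\mid n$ and $m=\frac nr\binom r2$. If $G_1,\dots,G_m$ are graphs on the same $n$ vertices and $\delta(G_c)\ge(1-1/r)n$ for all $c$, then there is a transversal $K_r$-factor.

The case $r=2$ is the matching theorem of Joos and Kim [4, Theorem 2]. For $r\ge3$, the best previous result is asymptotic. Cheng, Han, Wang and Wang [1] and Montgomery, Müyesser and Pehova [7] showed that minimum degree $(1-1/r+\varepsilon)n$ suffices when $n\ge n_0(r,\varepsilon)$. To our knowledge, the exact bound was open even for triangles and large $n$.

We remove both the error term and the dependence of $n_0$ on $r$.

**Theorem 1.** There is an absolute constant $n_0$ such that the Conjecture holds for all $n\ge n_0$ and all $r\ge 2$ dividing $n$. It also holds, for every $n$, whenever $n\le r(r+1)/2$.

The degree bound cannot be lowered by one: take all $G_c$ equal to the complement of a clique on $n/r+1$ vertices. The finitely many pairs $(n,r)$ with $r\ge3$ and $r(r+1)/2<n<n_0$ are not settled here.

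**Method.** Joos and Kim record in an auxiliary digraph where the colour of each edge of a nearly complete transversal could be reused. The degree hypothesis controls only outdegrees, but averaging gives many vertices of large indegree, and these allow the final switch.

We apply this idea to a nearly complete $K_r$-factor, after randomising the factor by successive vertex replacements. This produces linearly many colours that can be released in exchange for arbitrary other colours, so it acts as a colour absorber in the spirit of [7]. No vertices have to be set aside, and so no slack in the degrees is needed.

We then show that any linear-sized set of colours suffices to repair a defective factor. This part builds on the accessible classes, terminal classes and solo neighbours of Kierstead and Kostochka [5] and of Kierstead, Kostochka, Mydlarz and Szemerédi [6]. Our half-integer weights are related to the directed version of their argument in [2].

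## 2. Preliminaries

Write $n=kr$, let $V$ be the vertex set, and assume the hypothesis of the Conjecture throughout.

An *edge* is any pair of vertices. Its list of *colours* is $L(e)=\{c:e\in E(G_c)\}$. A *rainbow colouring from* $Z\subseteq[m]$ of a set of edges is an injection assigning to each edge $e$ a colour in $L(e)\cap Z$. A *factor* is a partition of $V$ into $k$ *classes* of size $r$. We identify it with the set of $m$ edges inside the classes. We seek a factor with a rainbow colouring.

For a function $w$ on edges, put $w(y,U)=\sum_{u\in U\setminus\{y\}}w(yu)$. For a nonempty set $Q$ of colours, let $w_Q(e)=|Q\setminus L(e)|/|Q|$. Each vertex has at most $k-1$ non-neighbours in each $G_c$, so
$$w_Q(v,V)\le k-1\qquad\text{for all }v\text{ and }Q.\tag{1}$$
A vertex $y\notin U$ is *$Q$-joinable* to $U$ if the star from $y$ to $U$ has a rainbow colouring from $Q$.

**Lemma 2.** Let $y\notin U$ and $|U|\le|Q|$.

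(a) If $w_Q(y,U)<1$, then $y$ is $Q$-joinable to $U$.

(b) If $\emptyset\ne M\subseteq U$ and $w_Q(y,U\setminus M)+\frac12w_Q(y,M)<1$, then $y$ is $Q$-joinable to $U-z$ for some $z\in M$.

*Proof.* Take a uniformly random injection $U\to Q$. Say that $u$ fails if its image is not in $L(yu)$, which has probability $w_Q(yu)$. In (a), some injection has no failure. In (b), some injection has no failure outside $M$ and at most one in $M$. ∎

The next proposition is the second assertion of Theorem 1.

**Proposition 3.** The Conjecture holds if $r\ge2k-1$.

*Proof.* For $\emptyset\ne T\subseteq[m]$, let $H_T=\{e:L(e)\cap T=\emptyset\}$. This graph has maximum degree at most $k-1$, so $|H_T|\le n(k-1)/2\le m/2$. Choose $T$ maximising $|T|+|H_T|$. The maximum is at least $m$, so $|T|\ge m/2$. By the Hajnal–Szemerédi theorem, some factor $F$ is disjoint from $H_T$.

Suppose $F$ has no rainbow colouring. By Hall's theorem there are $S\subseteq F$ and a nonempty $T'\subseteq[m]$ with $S\subseteq H_{T'}$ and $|S|+|T'|>m$. Then $|T'|>m/2$, so $T\cap T'\neq\emptyset$. But
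$$|T\cap T'|+|H_{T\cap T'}|\ge |T|+|T'|-m+|H_T|+|S|>|T|+|H_T|,$$
a contradiction. ∎

By Proposition 3 and the case $r=2$, we may assume from now on that
$$3\le r\le2k.$$
Thus $k\ge\sqrt{n/2}$, and we may assume that $k$ exceeds any given absolute constant.

## 3. Releasing colours

For $D\subseteq V$, let $F-D$ be the set of edges of $F$ that do not meet $D$.

**Lemma 4.** There is an absolute constant $\sigma>0$ such that the following holds for large $k$. Suppose some factor has a rainbow colouring of all but one of its edges. Then there are a factor $F$, a set $D$ of 15 vertices, a rainbow colouring $\phi$ of $F-D$, and a set $E^*\subseteq F-D$ of at least $\sigma n$ edges with the following property. For every $e\in E^*$ and every colour $c$, at least $\sigma n$ edges $f\in F-D$ satisfy
$$c\in L(f)\quad\text{and}\quad\phi(f)\in L(e).\tag{2}$$

*Proof.* Choose 15 vertices in distinct classes, including an end of the uncoloured edge, and uncolour all edges at them. Remove one of these vertices from its class and call it the *walker*.

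We perform $\ell=\lfloor k/100\rfloor$ random steps. In each step the walker replaces a vertex of some class. Its new edges receive unused colours, and the replaced vertex releases the colours of its edges and becomes the walker. There are therefore always exactly $15(r-1)$ unused colours. A step may use only an *available* class, meaning one that is not among the 15 initial classes and has not been used in an earlier step. The available classes always cover at least $0.98n$ vertices.

*One step.* Let $y$ be the walker and $Q$ the set of unused colours. Call a vertex $u$ of an available class *bad* if $w_Q(yu)>0.9$, and *good* otherwise. By (1), the number $\beta$ of bad vertices is at most $10k/9$.

Call an available class *usable* if it has at most one bad vertex. Let $S$ be the set of good vertices in usable classes, so that $|S|\ge0.98n-r\beta/2$. For $q\in Q$ let $S_q=\{u\in S:q\in L(yu)\}$. The average of $|S_q|$ over $q\in Q$ is
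$$|S|-w_Q(y,S)\ge0.98n-\frac{r\beta}2-(k-0.9\beta)\ge0.98n-\frac{5n}9>0.42n.$$
Hence $Q'=\{q\in Q:|S_q|\ge0.38n\}$ satisfies $|Q'|\ge0.04|Q|\ge0.4r$.

Choose a usable class $W$ uniformly at random. Let $z$ be its bad vertex if it has one, and a uniformly random vertex of $W$ otherwise. Replace $z$ by $y$. Each $u\in W-z$ independently proposes a uniformly random colour from $Q$. The edge $yu$ receives this colour if it lies in $L(yu)$ and no other vertex proposed it. Colour the remaining edges at $y$ greedily from $Q$. This is possible because each has at least $|Q|/10\ge r-1$ colours in $Q$.

Fix $q\in Q'$ and any colour $c$. For $u\in S_q$, the edge $yu$ is created with colour $q$ with probability at least
$$\frac{2}{3k}\cdot\frac1{|Q|}\Big(1-\frac{r-2}{|Q|}\Big)\ge\frac{0.04}{n}.$$
These events are disjoint for different $u$, and at least $0.38n-k\ge0.04n$ vertices $u\in S_q$ have $c\in L(yu)$. So with probability at least $p:=10^{-3}$, the step gives colour $q$ to an edge of $G_c$.

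*The whole walk.* Let $Q_i'$ be the set $Q'$ at step $i$. It is determined by the earlier steps. Let $E$ be the set of edges created during the walk, so $|E|\le n$. These edges and their colours are never altered afterwards. Let $\phi$ be the final colouring.

For a colour $c$ and a fixed set $T$ of colours, let $N(c,T)$ count the edges $f\in E$ with $c\in L(f)$ and $\phi(f)\in T$. Step $i$ contributes between $0$ and $r$ to this count, with conditional expectation at least $p|Q_i'\cap T|$. By Azuma's inequality,
$$N(c,T)\ge p\sum_i|Q_i'\cap T|-rk^{2/3}\tag{3}$$
fails with probability at most $\exp(-k^{1/3})$. Since $n\le2k^2$, we can fix an outcome in which (3) holds for all $c$, both for $T=[m]$ and for $T=L(e)$ with $e$ any pair of vertices.

Put $\Lambda=\sum_i|Q_i'|\ge n/300$ and $\mu(e)=\sum_i|Q_i'\cap L(e)|\le\Lambda$. By (3) with $T=[m]$, each colour lies in the lists of at least $p\Lambda/2$ edges of $E$. Setting $\alpha=p/1200$ and double counting gives
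$$\sum_{e\in E}\mu(e)\ge p\Lambda^2/2\ge2\alpha n\Lambda.$$
Thus $E^*=\{e\in E:\mu(e)\ge\alpha\Lambda\}$ has at least $\alpha n$ edges. For $e\in E^*$ and any colour $c$, (3) gives $N(c,L(e))\ge\sigma n$, where $\sigma=p\alpha/400$.

Finally, put the last walker in the place vacated by the first. Let $D$ consist of this vertex and the other 14 initial vertices. ∎

The second ingredient is proved in Sections 4–6.

**Lemma 5 (Repair).** For every $\varepsilon>0$ there is $k_0$ such that the following holds whenever $k\ge k_0$ and $3\le r\le2k$. For every factor $F$, vertex $v$ and set $Z$ of at least $\varepsilon n$ colours, there is a factor $F'$ such that $F'\setminus(F-v)$ has a rainbow colouring from $Z$.

In particular, $|F'\setminus(F-v)|\le|Z|$. No assumption is made on the lists of the edges of $F$.

**Proof of Theorem 1.** For given $n$ and $r$, take a counterexample maximising $\sum_c|E(G_c)|$. Adding a missing edge to one of the graphs creates a transversal factor. So the hypothesis of Lemma 4 holds, and we obtain $F,D,\phi,E^*$.

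Choose disjoint sets $Z_1,\dots,Z_{15}\subseteq\phi(E^*)$, each of size $\lfloor\sigma n/50\rfloor$. Apply Lemma 5 successively to the 15 vertices of $D$, using $Z_j$ in the $j$th application. Let $F^*$ be the final factor. Let $N$ be the set of its edges that were coloured in at least one application. Then $|N|\le0.3\sigma n$, the set $N$ has a rainbow colouring $\psi$ from $\phi(E^*)$, and $F^*\setminus N\subseteq F-D$.

Colour $N$ by $\psi$. Colour each other edge of $F^*$ by $\phi$, unless $\psi$ uses that colour. At most $|N|$ edges remain uncoloured, and all of them lie in $E^*$. There are equally many unused colours, so we may pair the uncoloured edges with the unused colours.

For each pair $(e,c)$ in turn, choose an edge $f\in F^*\setminus N$ that satisfies (2) and still has its original colour $\phi(f)$. Give $e$ the colour $\phi(f)$ and give $f$ the colour $c$. Such an $f$ exists. Indeed, of the at least $\sigma n$ candidates, at most $|N|$ lie outside $F^*\setminus N$, at most $|N|$ were left uncoloured, and at most $|N|$ were chosen earlier.

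This gives a rainbow colouring of $F^*$, a contradiction. ∎

## 4. Routes and exchanges

Fix $F,v,Z$ as in Lemma 5. Call the edges of $F-v$ *old* and all other edges *new*.

A *configuration* on a set $V'$ of $k'r$ vertices is a partition of $V'$ into a *root* class $W_0$ of size $r-1$, a family of $k'-1$ *full* classes of size $r$, and a *loose* vertex $y_0$. Its edges are the pairs inside classes. The initial configuration is obtained from $F$ by making $v$ loose.

A *route* is a sequence $x_1,\dots,x_j$ of vertices from distinct full classes $X_1,\dots,X_j$. To *execute* it, move $x_1$ into the root and move $x_i$ into $X_{i-1}-x_{i-1}$ for each $i\ge2$. The *edges of the route* are those created by these moves. Its *hole* is the resulting root $X_j-x_j$. The empty route has hole $W_0$. Executing a route and adding $y_0$ to its hole partitions $V'$ into $r$-sets.

We will split the classes into a family $\mathcal A$ containing the root and a family $\mathcal B$. We always write
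$$a=|\mathcal A|,\qquad b=|\mathcal B|,\qquad B=\{y_0\}\cup\bigcup\mathcal B,$$
so that $a+b=k'$ and $|B|=rb+1$. Each full class $W\in\mathcal A$ will have a designated route, ending in a vertex $x_W\in W$ and meeting only classes of $\mathcal A$. Its hole is $U_W=W-x_W$. The root has the empty route, and $U_{W_0}=W_0$.

Let $h$ assign to each edge a weight in $\{0,\frac12,1\}$. A vertex $y\notin U$ *fits* $U$ if $h(y,U)<2$ and no edge from $y$ to $U$ has weight 1. In particular, if $y$ does not fit $U$ then $h(y,U)\ge1$.

If $y\notin W$, $\emptyset\ne M\subseteq W$, and $y$ fits none of the sets $W-z$ with $z\in M$, then
$$h(y,W\setminus M)+\tfrac12h(y,M)\ge1.\tag{4}$$
This is clear if $h(y,W)\ge2$. Otherwise exactly one edge $yz$ to $W$ has weight 1. Then $y$ fits $W-z$, so $z\notin M$, and (4) follows.

Given $X\in\mathcal B$, put $K=X+y_0$. Let $Y$ be the union of $K$ and all classes $X'\in\mathcal B\setminus\{X\}$ that some vertex of $K$ fits. We can *loosen* any $y\in Y$, that is, make it the loose vertex, by changing only classes of $\mathcal B$:

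- If $y\in K$, replace $X$ by $K-y$.
- If $y\in X'$ and $u\in K$ fits $X'$, replace $X$ and $X'$ by $K-u$ and $X'-y+u$.

Afterwards $Y-y$ is a union of classes.

The next lemma adapts the solo-neighbour count of [6].

**Lemma 6.** Let $\eta\ge0$. Suppose every $y\in Y$ satisfies $h(y,V')\le k'-1+\eta$ and fits no $U_W$ with $W\in\mathcal A$. Let $\mathcal T\subseteq\mathcal A$ consist of $t\ge\max(b+\eta,r\eta)$ full classes. Then there are distinct $y_1,y_2\in Y$, a class $W\in\mathcal T$ and $z\in U_W$ such that

- $h(y_1,W-z)\le\frac12$ and $h(y_2,W-z)\le\frac12$, and
- either $h(y_1y_2)\le\frac12$ or $y_1,y_2\in K$.

*Proof.* Let $y\in Y$. If $W\in\mathcal T$ has $h(y,W)<2$, then there is a unique $z\in U_W$ with $h(yz)=1$, and $h(y,W-z)\le\frac12$. Let $S(y)$ be the set of these vertices $z$. Since $h(y,W)\ge1$ for every $W\in\mathcal A$,
$$a+(t-|S(y)|)+h(y,B)\le a+b-1+\eta.$$
That is, $|S(y)|\ge(t-b-\eta)+1+h(y,B)$.

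Let $I$ be maximal such that $K\subseteq I\subseteq Y$ and every edge of weight 1 inside $I$ lies inside $K$. Every vertex of $Y\setminus I$ has an edge of weight 1 to $I$. Every class of $\mathcal B$ outside $Y$ receives total weight at least $|K|=r+1$ from $K$. Hence $\sum_{y\in I}(1+h(y,B))\ge|B|$, and
$$\sum_{y\in I}|S(y)|\ge r(t-b-\eta)+rb+1>(r-1)t.$$
All the sets $S(y)$ lie in $\bigcup_{W\in\mathcal T}U_W$, which has $(r-1)t$ vertices. So $S(y_1)\cap S(y_2)\neq\emptyset$ for some distinct $y_1,y_2\in I$, as required. ∎

## 5. Proof of Lemma 5 when $r\ge40/\varepsilon$

Here $|Z|\ge40k$. Call an edge $e$ *poor* if $|L(e)\cap Z|\le|Z|/4$. We will reserve colours of $Z$ for individual poor edges, at most $20k$ colours in total. Let $Z'$ be the current set of unreserved colours of $Z$, and define
$$h(e)=\begin{cases}0&\text{if $e$ is not poor},\\ \frac12&\text{if $e$ is poor and }|L(e)\cap Z'|\ge6,\\ 1&\text{otherwise.}\end{cases}$$
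Weights only increase as colours are reserved. So a vertex that does not fit a set never fits it later.

Since $|Z'|\ge|Z|/2\ge20k$, we have $w_{Z'}(e)\ge(1-\frac1{4k})h(e)$ for every edge $e$. By (1), $h(u,V)<k-\frac12$. By half-integrality,
$$h(u,V)\le k-1\qquad\text{for all }u\in V.\tag{5}$$

An edge is *safe* if it is old, is not poor, or has a colour reserved for it. We can *secure* any set of edges that contains no edge of weight 1 and at most six poor edges, by reserving distinct colours for its poor edges from their lists. If $y$ fits $U$, the star from $y$ to $U$ has at most three poor edges. Thus any two such stars can be secured together.

We will find a factor of safe edges with only $O(r^{3/2}\log^2k)$ new edges, where the implied constant is absolute. Since $r\le2k$, this number is less than $|Z|/4$ for large $k$. We can then give the poor new edges their reserved colours and colour the other new edges greedily, proving the lemma.

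### Stages

A stage starts with the following data:

1. a configuration with safe edges on a set $V'$ of $k'r$ vertices, and a partition of $V\setminus V'$ into $r$-sets with safe edges;
2. a vertex $x_1$ in a full class $W_1$ whose star to the root $W_0$ is safe.

We also require $h(u,V\setminus V')\ge k-k'$ for all $u\in V'\setminus W_0$. By (5), this gives
$$h(u,V')\le k'-1\qquad\text{for all }u\in V'\setminus W_0.\tag{6}$$

The first stage uses the initial configuration. The total weight at the vertices of $W_0$ is at most $(r-1)(k-1)$. So one of the $r(k-1)$ vertices in full classes fits $W_0$. Take it as $x_1$ and secure its star.

We show that each stage reserves at most $6k'$ colours, creates $O(r^{3/2}\log k)$ edges, and either completes a factor or produces the data for a stage with at most $k'/2$ classes. This suffices, since there are then $O(\log k)$ stages and at most $12k+3\le20k$ reservations.

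### The search

We build a list $W_0,W_1,\dots$ of classes. Each $W_i$ has a route $R_i$ with safe edges and hole $U_i\subseteq W_i$. Initially the list is $W_0,W_1$, with $R_0$ empty and $R_1=(x_1)$.

For $q=0,1,\dots$, as long as $W_q$ exists, perform step $q$. In this step, look for a vertex $y$, either equal to $y_0$ or in an unlisted class, such that for some $i\le q$ one of the following holds:

(i) $y$ fits $U_i$;

(ii) some full class $W_j$ with $j\le q$ is not met by $R_i$ and contains a vertex $z$ such that $z$ fits $U_i$ and $y$ fits $W_j-z$.

Secure the one or two stars involved. If $y=y_0$, we obtain a factor of safe edges and stop. Otherwise append the class of $y$ to the list, with route $(R_i,y)$ or $(R_i,z,y)$, and call $W_q$ its *parent*. Repeat until no such $y$ exists. The parent of $W_1$ is $W_0$.

The following facts persist when further colours are reserved.

- If $y=y_0$, or the class of $y$ is unlisted at the end of step $q$, then (i) and (ii) fail for $y$ and this $q$.
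- A class with parent $W_q$ has a route that meets no other class of index greater than $q$. None of its vertices fits a hole $U_i$ with $i<q$.

Give the root *generation* 0, and give each other listed class the generation of its parent plus one. Generations are nondecreasing along the list. A class of generation $g$ has a route of length at most $2g$.

**Claim.** The number of generations is $O(\sqrt r\log k)$.

*Proof.* Let $g\ge2$, and suppose that some class has generation $g+3$. Then the steps of all classes of generation at most $g+1$ have been completed. Let $p$ be the number of classes of generation at most $g-2$. Let $s$ be the number with generation in $[g-1,g+2]$, and $s_1$ the number with generation $g-1$. Call the remaining $f=k'-p-s$ classes *far*. These include the unlisted classes.

Let $X$ have generation $g$ or $g+1$. Let $M_X$ consist of $x_X$ and the vertices of $X$ that fit the hole of another class of generation at most $g$. The route of such a class avoids $X$. Hence no vertex of a far class fits $X-z$ for any $z\in M_X$.

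Each vertex of $X$ sends weight at least 1 to each of the first $p$ classes. By (6), it sends at most $s+f$ to the far classes. Summing (4) over the vertices of the far classes gives $rf\le(r-|M_X|/2)(s+f)$. Thus
$$|M_X|\le\rho:=\frac{2rs}{s+f}.$$

Now fix $W$ of generation $g$. The total weight between $U_W$ and another class is at least

- $r-1$, if that class has generation at most $g-2$;
- $r-1-\rho$, if it has generation $g-1$, because no vertex of $U_W\setminus M_W$ fits its hole;
- $r-\rho$, if it has generation $g$ or $g+1$, because at most $\rho$ of its vertices fit $U_W$;
- $r$ otherwise, because none of its vertices fits $U_W$.

By (6),
$$(r-1)(k'-1)\ge(r-1)(p+s_1)+r(k'-1-p-s_1)-\rho s\ge(r-1)(k'-1)+f-\rho s.$$
So $f\le\rho s$, which gives $f^2\le2rs^2$ and hence $s+f\ge(1+(2r)^{-1/2})f$. Thus the number of classes not yet listed falls by a factor of at least $1+(2r)^{-1/2}$ every four generations. The claim follows. ∎

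### The end of a stage

Suppose the search ends without a factor, and let $\mathcal A$ be the family of listed classes. The vertex $y_0$ fits no hole, so $h(y_0,B)\le b-1$ by (6). Hence $b\ge1$ and $y_0$ fits some $X\in\mathcal B$. Secure this star, and then define $K$ and $Y$ as in Section 4.

If some $y\in Y$ fits a hole, we loosen $y$, execute the corresponding route and add $y$ to its hole. This completes a factor, and at most two further stars need to be secured. So assume that no vertex of $Y$ fits a hole.

Let $W_l$ be the parent of the last listed class $W_{a-1}$. Put $\mathcal T=\{W_{l+1},\dots,W_{a-1}\}$ and $t=|\mathcal T|=a-1-l$. A class $W\in\mathcal T$ is met by no designated route except its own. Call $z\in W$ *movable* if $z=x_W$ or $z$ fits the hole of another listed class. Since the search has ended, no vertex of $B$ fits $W-z$ when $z$ is movable.

By (6), a non-movable vertex $z$ has $h(z,B)\le b$. Every $z\in W_{a-1}$ has $h(z,B)\le k'-1-l=b+t$. Summing (4) over $y\in B$, with $M$ the set of movable vertices of $W_{a-1}$, gives
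$$rb+1\le r\max\Big(b,\frac{b+t}2\Big).$$
Thus $t>b$, and so $k'\ge2(b+1)$.

Lemma 6 with $\eta=0$ now gives $y_1,y_2,W,z$. Since $y_1$ fits $W-z$, the vertex $z$ is not movable. Loosen $y_1$, execute the route of $W$, and replace $z$ by $y_1$ in the resulting root. On $V''=B\cup U_W$ we obtain a configuration with $b$ full classes, root $U_W-z+y_1$ and loose vertex $z$. The set $V\setminus V''$ is partitioned into $r$-sets.

The vertex $y_2$ will play the role of $x_1$. Edges inside $K$ are already safe. Apart from these, loosening $y_1$ uses at most three poor edges, placing $y_1$ in the root uses at most one, and the star from $y_2$ to the new root has at most two. None of these edges has weight 1, so we secure them together.

Every non-root vertex of $V''$ lies in $B+z$. It therefore sends weight at least 1 to each of the $a-1$ classes of $\mathcal A\setminus\{W\}$, all of which lie in $V'\setminus V''$. Its weight to $V\setminus V''$ is thus at least $k-k'+a-1=k-(b+1)$.

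We now have the data for a stage with $b+1\le k'/2$ classes. The stage reserved at most $6(a-2)+3+6\le6k'$ colours. Whichever way it ends, it executes one route and moves $O(1)$ other vertices. By the Claim it creates $O(r^{3/2}\log k)$ edges, as required. ∎

## 6. Proof of Lemma 5 when $r<40/\varepsilon$

There are finitely many such $r$, so we fix $r$ and $\varepsilon$ and take $k$ large.

Let $Z_0$ consist of $\lfloor|Z|/2\rfloor$ colours of $Z$. From the rest form $\Omega(k)$ disjoint *batches* of $r$ colours each. Let $H$ be the graph of edges with fewer than $\log^2k$ colours in $Z_0$. By (1),
$$\Delta(H)\le k-1+\eta,\qquad\text{where }0\le\eta=O(\log^2k).$$
Let $h$ be the indicator function of $H$. Thus $y$ fits $U$ exactly when it has no $H$-neighbour in $U$.

Call a factor a *solution* if it has fewer than $\log^2k$ new edges and its new $H$-edges have a rainbow colouring from the batches. A solution proves the lemma, since its other new edges can be coloured greedily from $Z_0$. Suppose for a contradiction that there is no solution.

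### States

A *state* consists of:

- a configuration on $V$, with a family $\mathcal A$ and designated routes $R_W$ for $W\in\mathcal A$, as in Section 4;
- a partial order $\preceq$ on $\mathcal A$, with the root as least element, such that $R_W$ meets only classes $X\preceq W$;
- a set of *opened* batches such that, for each $W\in\mathcal A$, the new $H$-edges of the configuration and of $R_W$ together have a rainbow colouring from the opened batches.

The other batches are *fresh*. The state has *cost at most* $\lambda$ if at most $\lambda$ batches are opened, the configuration has at most $r\lambda$ new edges, and each class has at most $\lambda$ classes strictly below it. The *load* of a class is the number of classes strictly above it. The loads sum to at most $\lambda k$.

All our states have cost $O(\log k)$. Hence there are always many fresh batches. Moreover, a factor obtained by executing a designated route and making $O(1)$ other moves has fewer than $\log^2k$ new edges.

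We use two operations on states.

**Extension.** Let $y$ lie in a class $X\in\mathcal B$. We may add $X$ to $\mathcal A$ in one of two ways:

- Give it the route $(R_W,y)$ for some $W\in\mathcal A$, and place it above $W$.
- Give it the route $(R_{W'},z,y)$, where $W,W'\in\mathcal A$, $W'\not\succeq W$ and $z\in W$, and place it above $W$ and $W'$.

Each added star must either avoid $H$ or be rainbow coloured from its own fresh batch, which is then opened. Several classes can be added at once using the same batches, because the colouring condition concerns one route at a time.

**Exchange.** Let $y_1,y_2\in B$ be distinct, with $y_1\in Y$ for some choice of $K$. Let $W\in\mathcal A$ be full and $z\in U_W$. Loosen $y_1$ and replace $z$ by $y_1$ in $W$, so that $z$ becomes loose. Transfer all classes strictly above $W$ from $\mathcal A$ to $\mathcal B$. The class $W-z+y_1$ keeps the route $R_W$, now with hole $U_W-z+y_1$. Add the current class of $y_2$ above it, with route $(R_W,y_2)$.

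An exchange is allowed when the edges it introduces, other than edges of the previous configuration and edges outside $H$, have a rainbow colouring from at most two fresh batches. These batches are then opened. The result is a state, because the other retained routes meet no changed class.

In any state, $y_0$ is not $Q_1$-joinable to any hole $U_W$ when $Q_1$ is fresh, since this would give a solution. By Lemma 2(a) and (1), $w_{Q_1}(y_0,B)\le b-1$. Therefore
$$b\ge1,\text{ and }y_0\text{ is }Q_1\text{-joinable to some }X\in\mathcal B.\tag{7}$$
Define $K$ and $Y$ using this $X$. Each vertex of $Y$ can be loosened using only $Q_1$ and edges outside $H$. Since there is no solution, for every fresh batch $Q_2\ne Q_1$,
$$\text{no vertex of }Y\text{ fits, or is }Q_2\text{-joinable to, any hole }U_W.\tag{8}$$

### Step 1: reaching more than half of the classes

*We show that for a sufficiently small constant $\gamma=\gamma(r)>0$, some state of bounded cost has $a\ge(\frac12+\gamma)k$.*

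In this step, the constants in $O(\gamma k)$ depend only on $r$, and $k$ is large in terms of $\gamma$.

Let $a_j$ be the largest value of $a$ among states of cost at most $100^j$. Since $(r-1)(k-1+\eta)<r(k-1)$, some vertex of a full class fits the initial root. So $a_0\ge2$. There is $j\le1/\gamma$ with $a_{j+1}\le a_j+\gamma k$. Put $\lambda=100^j$ and $a^*=a_j$. Then
$$\text{every state of cost at most }100\lambda\text{ has }a\le a^*+\gamma k.\tag{9}$$
Suppose for a contradiction that $a^*<(\frac12+\gamma)k$.

For a full class $W\in\mathcal A$, call $z\in W$ *movable* if $z=x_W$ or $z$ fits some $U_{W'}$ with $W'\not\succeq W$. Let $d(z)$ be the number of $H$-neighbours of $z$ in $B$, and let $s(z)$ be the number of vertices of $B$ that fit $W-z$.

**Claim.** Consider a state of cost at most $2\lambda$ with $a\ge a^*-O(\gamma k)$, and a full class $W\in\mathcal A$ of load $O(\gamma k)$. Then:

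- $b=k/2\pm O(\gamma k)$;
- every movable $z\in W$ has $d(z)\ge k-O(\gamma k)$;
- every non-movable $z\in W$ has $s(z)\ge b-O(\gamma k)$.

*Proof.* By (9), $k\le2b+4\gamma k$.

If $z$ is movable, an extension adds every class of $\mathcal B$ containing a vertex that fits $W-z$. So (9) gives $s(z)=O(\gamma k)$. Also $d(z)\le k+\eta$.

If $z$ is not movable, it has an $H$-neighbour in $a-O(\gamma k)$ holes. So $d(z)\le b+O(\gamma k)$. A vertex that fits $W-z$ is either an $H$-neighbour of $z$ or fits $W-x_W$. Hence $s(z)\le d(z)+s(x_W)\le b+O(\gamma k)$.

In both cases $d(z)+s(z)\le2b+O(\gamma k)$. On the other hand, every $y\in B$ contributes at least 2 to $\sum_{z\in W}(d(z)+s(z))$, whether it has zero, one or more $H$-neighbours in $W$. This sum is therefore at least $2rb$. So each of its $r$ terms is at least $2b-O(\gamma k)$.

Taking $z=x_W$ gives $2b\le k+O(\gamma k)$. The other two assertions follow from the upper bounds above. ∎

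Take a state of cost at most $\lambda$ with $a=a^*$. A maximal class is full and has load 0, so the Claim gives $a^*=k/2\pm O(\gamma k)$. All but at most $\lambda/\gamma$ classes of $\mathcal A$ have load at most $\gamma k$. For each full class $W$ of such load, $x_W$ has only $O(\gamma k)$ $H$-neighbours outside $B$, so it fits all but $O(\gamma k)$ holes. By averaging, some hole $U_{W'}$ is fitted by $a^*-O(\gamma k)$ of the vertices $x_W$.

Execute $R_{W'}$, which changes at most $\lambda$ full classes. On the resulting configuration define a new family $\mathcal A$. It consists of:

- the root;
- the family $\mathcal A_1$ of all full classes with a vertex that fits the root;
- all further classes with a vertex that fits the hole of a class in $\mathcal A_1$.

Use the corresponding routes of length one or two, and keep the same opened batches. This state has cost at most $2\lambda$, and $|\mathcal A_1|\ge a^*-O(\gamma k)$. By (9), $|\mathcal A\setminus\mathcal A_1|=O(\gamma k)$. So every full class of $\mathcal A$ has load $O(\gamma k)$, and the Claim applies to all of them. We work with this state for the rest of Step 1.

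No vertex of $B$ fits a hole of a class in $\mathcal A_1$. So each has at most $b+O(\gamma k)$ $H$-neighbours in $B$. Hence every $(r-1)$-subset of $B$ is fitted by at least $b-O(\gamma k)\ge k/3$ vertices of $B$. It follows that
$$\text{this state admits no extension and no exchange.}\tag{10}$$
Indeed, either operation loses at most $O(\gamma k)$ classes of $\mathcal A$ and creates a hole inside the present set $B$. A further extension from that hole adds at least $k/(4r)$ classes. The cost stays below $100\lambda$, which contradicts (9) when $\gamma$ is small.

**Case 1: $a\le b$.** Let $W$ be a maximal class. Let $M$ consist of $x_W$ and all $z\in W$ that are $Q_z$-joinable to the hole of another class of $\mathcal A$ for some fresh batch $Q_z$. Fix these at most $r$ batches, and let $Q$ be a different fresh batch.

For $z\in W\setminus M$, Lemma 2(a) and (1) give $w_Q(z,B)\le k-1-(a-1)=b$. For $z\in M$, we have $w_Q(z,B)\le k-1\le2b$.

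No $y\in B$ is $Q$-joinable to $W-z$ with $z\in M$, since this would give an extension or, if $y=y_0$, a solution. By Lemma 2(b),
$$rb+1\le\sum_{z\in W\setminus M}w_Q(z,B)+\frac12\sum_{z\in M}w_Q(z,B)\le rb,$$
a contradiction.

**Case 2: $a>b$.** Take $Q_1,Q_2,K$ as in (7) and (8), and let $y\in K$. By (8), $w_{Q_2}(y,W_0)\ge1$. So the total $w_{Q_2}$-weight from $y$ to the full classes of $\mathcal A$ is at most $k-2<2(a-1)$. By Lemma 2(b), $y$ is $Q_2$-joinable to $W-z$ for some full $W\in\mathcal A$ and some $z\in W$.

The vertex $z$ is not movable, since otherwise loosening $y$ would give a solution. Hence $z\in U_W$, and by the Claim at least $b-O(\gamma k)$ vertices $y_2\in B-y$ fit $W-z$. Each of them is an $H$-neighbour of $y$. Otherwise we could perform an exchange with $y_1=y$, contrary to (10).

Thus every $y\in K$ has at least $b-O(\gamma k)$ $H$-neighbours in $B$. By (8), it also has an $H$-neighbour in every hole. So for all but $O(\gamma k)$ classes $W\in\mathcal A$, it has exactly one $H$-neighbour in $W$, and this neighbour lies in $U_W$.

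For small $\gamma$, some full class $W$ has this property for all $r+1$ vertices of $K$. Two of them, $y_1$ and $y_2$, have the same $H$-neighbour $z\in U_W$. Both fit $W-z$. The edge $y_1y_2$ either belongs to the configuration or is coloured from $Q_1$. So an exchange is possible, contrary to (10).

This completes Step 1.

### Step 2: reaching all the classes

*We show that from a state of cost at most $\lambda=O(\log k)$ with $a\ge(\frac12+\gamma)k$, we can obtain a state of cost at most $\lambda+3$ in which $b$ has decreased by at least $b/(2r)$.*

Take $Q_1,Q_2,K,Y$ as in (7) and (8). By (8), Lemma 2(a) and (1),
$$w_{Q_2}(y,B)\le b-1\qquad\text{for all }y\in Y.\tag{11}$$

Let $\mathcal T$ be the family of full classes of $\mathcal A$ with load at most $b/(2r)$.

- If $b\le\sqrt k$, we use that $\mathcal T$ contains all maximal classes. There are at least $a/(\lambda+1)=\Omega(k/\log k)$ of them.
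- If $b>\sqrt k$, at most $2r\lambda k/b=o(k)$ classes have load greater than $b/(2r)$. So $|\mathcal T|\ge a-o(k)\ge b+\gamma k$.

In both cases $|\mathcal T|\ge\max(b+\eta,r\eta)$. Lemma 6 gives $y_1,y_2\in Y$, $W\in\mathcal T$ and $z\in U_W$. Both $y_1$ and $y_2$ fit $W-z$, and the edge $y_1y_2$ lies outside $H$ or inside $K$. Perform the exchange, opening only $Q_1$. At most $b/(2r)$ classes leave $\mathcal A$.

Keep the notation $B,Y,b$ from before the exchange. The set $B-y_1$ is now partitioned into $b$ classes. The one containing $y_2$ has joined $\mathcal A$, and its hole $U'$ is contained in $Y$. By (11), the total $w_{Q_2}$-weight between $U'$ and the other $b-1$ classes is at most $(r-1)(b-1)$.

Those classes have $r(b-1)$ vertices. So at least $b-1$ of these vertices have weight less than 1 to $U'$, and are $Q_2$-joinable to $U'$. An extension using $Q_2$ therefore adds at least $(b-1)/r$ further classes. Altogether $a$ increases by at least
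$$1+\frac{b-1}r-\frac b{2r}\ge\frac b{2r}.$$
We opened two batches and added at most $3r$ edges to the configuration. Each added class has at most $\lambda+2$ classes below it. So the cost is at most $\lambda+3$, which completes Step 2.

Starting from the state of Step 1 and applying Step 2 $O(\log k)$ times, we reach a state of cost $O(\log k)$ with $b=0$. This contradicts (7). Lemma 5 follows, and with it Theorem 1. ∎
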